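\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\m}{\mf m}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\mathsf d}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Ideals that are finitely generated on one side]
{Ideals of the enveloping algebra of the positive Witt algebra that are finitely generated on one side}
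\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nonzero graded semiprime ideal in the enveloping algebra of the positive Witt algebra, the one-sided Witt algebra, or the Witt algebra is finitely generated as a left ideal if and only if it annihilates neither the module of functions nor the adjoint module. In particular, the kernel of Sierra and Walton's map $\lambda_a$ to the Jordan plane is finitely generated on the left exactly when $a\ne0,1,2$, and on the right exactly when $a\ne-1,0,1$. An example shows that semiprimeness cannot be omitted.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a field $\kk$ of characteristic zero. Unadorned tensor products are over $\kk$, and ``ideal'' means two-sided ideal. The enveloping algebra of the positive Witt algebra is not noetherian \cite{SW14}, and in \cite{SW16} Sierra and Walton exhibited an ideal of it that is not finitely generated on either side. Here we decide, for every graded semiprime ideal, on which sides it is finitely generated.

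The Lie algebras and maps in question are the following.

\begin{definition}[$W$, $W_{\ge n}$, $W_+$, $\g$]
The \emph{Witt algebra} is $W=\kk[t^{\pm1}]\partial$. It has basis $e_n=t^{n+1}\partial$, with $[e_i,e_j]=(j-i)e_{i+j}$. For $n\ge-1$, the $e_i$ with $i\ge n$ span a subalgebra $W_{\ge n}$, and $W_+=W_{\ge1}$. Throughout, $\g$ is one of $W_+$, $W_{\ge-1}$, $W$. We grade $U(\g)$ by $\deg e_n=n$, and write $\m_\g$ for its augmentation ideal.
\end{definition}

\begin{definition}[$D$, $\lambda_a$, $\phi$]
Let $D=\kk[x^{\pm1}]\ang{\partial}$ be the localized Weyl algebra. For $a\in\kk$, define $\lambda_a:U(\g)\to D$ by
\[
\lambda_a(f\partial)=\partial f(x)-af'(x)=f(x)\partial+(1-a)f'(x).
\]
The same formula, with $a$ a central indeterminate, defines $\phi:U(\g)\to D[a]$.
\end{definition}

The elements $u=x^2\partial+2(1-a)x$ and $v=x$ generate a Jordan plane, and $\lambda_a(e_n)=(u-(n-1)av)v^{n-1}$. So $\lambda_a$ is the map of \cite{SW16}, and $\ker\phi=\bigcap_a\ker\lambda_a$ is the kernel of the map called $\phi$ there. Since $\lambda_0(y)\partial=\partial\lambda_1(y)$, we have $\ker\lambda_0=\ker\lambda_1$; this is the annihilator of the module of functions. The ideal $\ker\lambda_2$ is the annihilator of the adjoint module, and $\ker\lambda_{-1}$ is that of the quadratic differentials.

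Our main result is the following. If $\g\ne W_+$, then every ideal is graded, because $e_0\in\g$.

\begin{theorem}\label{main}
Let $I$ be a nonzero graded ideal of $U(\g)$.
\begin{enumerate}
\item[(a)] \textnormal{[Section~\ref{PRIME}]} If $I$ is contained in neither $\ker\lambda_0$ nor $\ker\lambda_2$, then $I$ is finitely generated as a left ideal and $U(\g)/I$ is left noetherian.
\item[(b)] \textnormal{[Sections~\ref{OBS}, \ref{PLUS}]} If $I$ is semiprime and is contained in $\ker\lambda_0$ or in $\ker\lambda_2$, then $I$ is not finitely generated as a left ideal.
\end{enumerate}
The same holds on the right, with $\ker\lambda_{-1}$ in place of $\ker\lambda_2$.
\end{theorem}

Sierra and Walton ask in \cite[Remark~3.8]{SW16} whether $\ker\lambda_a$ is finitely generated on one side when $a\ne0,1$. The answer depends on both $a$ and the side.

\begin{corollary}\label{cor:lambda}
The ideal $\ker\lambda_a$ of $U(\g)$ is finitely generated as a left ideal if and only if $a\notin\{0,1,2\}$, and as a right ideal if and only if $a\notin\{-1,0,1\}$.
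\end{corollary}

\begin{corollary}\label{cor:primes}
Let $\kk$ be algebraically closed and $\g=W_{\ge-1}$ or $W$. The prime ideals of $U(\g)$ that are finitely generated as left ideals are exactly $0$, $\m_\g$, and the $\ker\lambda_a$ with $a\notin\{0,1,2\}$.
\end{corollary}

One might hope to drop the word ``semiprime'' from Theorem~\ref{main}(b). This is impossible.

\begin{proposition}[Section~\ref{EX}]\label{example}
The ideal $\m_{W_+}\ker\lambda_2$ of $U(W_+)$ is finitely generated as a left ideal.
\end{proposition}

We now compare these results with earlier work. Two-sided generators of $\ker\lambda_a$ and $\ker\phi$ were found by Conley and Martin \cite{CM07} and, for $W_+$, in \cite{SW16}. That $\ker\lambda_0$ is not finitely generated on either side is \cite[Theorems~0.7 and~0.8]{SW16}. The closest later result is due to Pham and Timmins \cite{PTi25}, who prove the same for the kernels of the one-point orbit homomorphisms $\Psi_n$ of $U(W_{\ge-1})$, $n\ge1$. All these kernels are prime and lie in $\ker\lambda_0$, so they are instances of Theorem~\ref{main}(b).

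The proof borrows several ideas. Orbit homomorphisms are due to Pham \cite{Pha25}, who also classified the primes containing some $\ker\Psi_n$ \cite{Pha26}. We need to realize an arbitrary nonzero prime as a kernel (Proposition~\ref{prop:prime}); the Poisson counterpart of this is due to Petukhov and Sierra \cite{PS23}. Our argument for it uses a many-point version of the differentiators and covers of Billig and Futorny \cite{BF16}, and Lemma~\ref{lem:K} is in the spirit of the reduction formula of Iyudu and Sierra \cite{IS20}. The values $0,1,2$ are familiar from Feigin and Fuchs's computation of the homology of $W_+$ with coefficients in tensor densities \cite{FF80}, although we do not use that computation.

Theorem~\ref{main} leaves the following undecided.

\begin{question}
Which non-semiprime ideals inside $\ker\lambda_0$ or $\ker\lambda_2$, and which ungraded ideals of $U(W_+)$, are finitely generated as left ideals?
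\end{question}

We write $[r]=\{1,\dots,r\}$. A subscript on a graded space denotes degree, while \emph{order} and the superscript ${\le}\,d$ refer to the PBW filtration. ``Vanishes to order $n$'' means to order at least $n$.

Section~\ref{PRE} introduces the homomorphisms that we use. Section~\ref{LAM} treats $\ker\lambda_a$ for $a\ne0,1,2$. Section~\ref{PRIME} describes prime ideals and proves Theorem~\ref{main}(a). Part (b) is proved in Section~\ref{OBS} for $W_{\ge-1}$ and $W$, and in Section~\ref{PLUS} for $W_+$. Proposition~\ref{example} is proved in Section~\ref{EX}.

\section{Preliminaries}\label{PRE}

We begin with two reductions. For $\xi\in\g$, the operator $\lambda_{1-a}(\xi)$ is minus the formal adjoint of $\lambda_a(\xi)$. So the antipode carries $\ker\lambda_a$ to $\ker\lambda_{1-a}$, and it suffices to treat left ideals. Next, semiprimeness survives algebraic field extensions in characteristic zero, while finite generation and noetherianity descend by faithful flatness. So we assume from now on that $\kk$ is algebraically closed.

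\begin{notation}[$O$, $O_d$, $\mu$, $\omega$]
Let $O=\kk[t^{\pm1}]$ if $\g=W$, and $O=\kk[t]$ otherwise. Let $O_d=O^{\otimes d}$, with variables $z_1,\dots,z_d$. We identify $f_1\partial\otimes\dots\otimes f_d\partial$ with $f_1(z_1)\cdots f_d(z_d)$, so that $\g^{\otimes d}$ is an ideal of $O_d$. Let $\mu:\g^{\otimes d}\to U(\g)$ be multiplication.

Let $\kk[\partial]\omega$ be the module over $\kk[x]\ang\partial$ in which $x\omega=0$. Via $\lambda_a$, it is the $W_{\ge-1}$-module induced from the character of $W_{\ge0}$ with $e_0\mapsto-a$.
\end{notation}

The map $\mu$ respects the adjoint actions, and each element of order at most $d$ is uniquely a sum $\sum_{i\le d}\mu(F_i)$ with the $F_i$ symmetric. Expanding $\lambda_a(f\partial)\lambda_a(g\partial)$ gives
\begin{equation}\label{quad}
\lambda_a\mu\big((z_1-z_2)^2F\big)=2a(1-a)F(x,x).
\end{equation}

\begin{lemma}\label{lem:zero}
If $y\in U(W_{\ge-1})_0\cap\ker\phi$, then $y\in e_{-1}U(W_{\ge-1})$.
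\end{lemma}

\begin{proof}
Write $y=q(e_0)+e_{-1}y'$ with $\deg y'=1$. Then $0=\lambda_a(y)\omega=q(-a)\omega$ for all $a$, so $q=0$.
\end{proof}

\begin{definition}[$\Phi_S$, $\Phi$]
Let $r\ge0$ and $N\ge1$. Put $\mf b=W_{\ge0}/W_{\ge N}$. Put $\mf n=W_+/W_{\ge N}$ if $\g=W_+$, and $\mf n=0$ otherwise. A \emph{configuration} is a triple $(r,N,A)$, where $A$ is a prime factor ring of $U(\mf n\times\mf b^r)$.

Write $e_j^{(i)}\in A$ for the image of $e_j$ from the $i$th factor, with $i=0$ corresponding to $\mf n$. Let $\wt A=D^{\otimes r}\otimes A$, and for $i\in[r]$ set
\[
\Phi_i(f\partial)=\partial_if(x_i)+\sum_{j=0}^{N-1}\frac{f^{(j+1)}(x_i)}{(j+1)!}\,e_j^{(i)}.
\]
Let $\Phi_0:\g\to\mf n\to A$ be the natural map. For $S\subseteq\{0,\dots,r\}$, the Lie homomorphism $\sum_{i\in S}\Phi_i$ extends to $\Phi_S:U(\g)\to\wt A$. We put $\Phi=\Phi_{\{0,\dots,r\}}$.
\end{definition}

Up to the shift $e_0^{(i)}\mapsto e_0^{(i)}+1$, the $\Phi_i$ are the orbit homomorphisms of \cite{Pha25}. If $S\subseteq[r]$, then $\Phi_S$ is defined on all of $U(W)$. We record three elementary facts.

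First, the operators $\ad\Phi_i(e_0)$ give $r$ commuting gradings of $\wt A$. In the $i$th of these, $x_i$, $\partial_i$, $e^{(i)}_j$ have degrees $1$, $-1$, $j$.

Second, if $m$ is the largest index with $e_m^{(i)}\ne0$, then $e^{(i)}_m$ is normal in the prime ring $A$, and hence regular.

Third, write elements of $\wt A$ in a basis of $\kk[\partial_1,\dots,\partial_r]\otimes A$, with functions of $x_1,\dots,x_r$ as left coefficients. Vanishing at a point of $\kk^r$ will always refer to these coefficients. For $S\subseteq[r]$ and $F\in O_d$, the element $\Phi_S\mu(F)$ is a sum of terms indexed by the maps $\sigma:[d]\to S$. The $\sigma$-term applies $\Phi_{\sigma(k)}$ to the $k$th tensor factor, and
\begin{equation}\label{local}
\parbox{0.8\textwidth}{its coefficients are linear combinations of derivatives of $F$ of order at most $Nd$, evaluated at $z_k=x_{\sigma(k)}$.}
\end{equation}

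\begin{notation}[$C_S$, $Q_S$]
For $\emptyset\ne S\subseteq[r]$, let $C_S\subseteq\wt A$ be the subalgebra generated by the tensor factors and the $e_j^{(i)}$ with index $i\notin S$. Let $Q_S$ be the kernel of the homomorphism $U(W)\otimes C_S\to\wt A$ given by $y\otimes c\mapsto\Phi_S(y)c$.
\end{notation}

\begin{lemma}\label{lem:dich}
Let $\emptyset\ne S\subseteq[r]$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $S=\{i\}$, and $\Phi_S$ is $\phi$ followed by the substitution $a=-e_0^{(i)}$;
\item[(ii)] $Q_S\subseteq\ker\phi\otimes C_S$.
\end{enumerate}
Consequently, either $\ker\Phi_S\subseteq\ker\phi$, or $|S|=1$ and $\Phi_S=\lambda_a$ for some $a\in\kk$.
\end{lemma}

\begin{proof}
Let $A_0$ be the part of $A$ of degree zero in all the gradings indexed by $S$. These gradings are nonnegative on $A$, so the projection $A\to A_0$ is a ring homomorphism. It fixes $C_S$, and for $i\in S$ it turns $\Phi_i$ into $\lambda_{a_i}$, where $a_i=-e_0^{(i)}$ is central in $A_0$.

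Suppose that (i) fails. Let $b\in Q_S$, and let $b(a)\in D\otimes C_S[a]$ be its image under $\phi\otimes1$. We find a central $a_*\in A_0$ and an integer $m\ge1$ with $b(a_*-mj)=0$ for all $j\ge0$. Looking at the leading coefficient in $j$ then gives $b(a)=0$, which is (ii).

If $S=\{i\}$, take $m\ge1$ largest with $e=e^{(i)}_m\ne0$. Then $b(a_i)=0$, so $e^jb(a_i-mj)=b(a_i)e^j=0$, and $e$ is regular.

Otherwise we may suppose that $1,2\in S$. Let $\sum_{i\in S}\lambda_{a_i}$ act on functions of the $x_i$, $i\in S$, with values in $D^{\otimes([r]\setminus S)}\otimes A_0$. Restrict to the locus where $x_i=x_2$ for $i\in S\setminus\{1\}$, and filter by powers of $x_1-x_2$. On the $j$th layer, $W$ acts by $\lambda_{a_*-j}$, where $1-a_*=\sum_{i\in S}(1-a_i)$. So $b(a_*-j)=0$.

For the last statement, note that in case (i) the element $e^{(i)}_0$ is central in the prime ring $A$. It is therefore a scalar or transcendental over $\kk$.
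\end{proof}

\section{The kernels of the maps $\lambda_a$}\label{LAM}

In this section we show that $\ker\lambda_a$ is finitely generated as a left ideal when $a\notin\{0,1,2\}$. We do so by giving finite presentations of modules generated by powers of $x$.

\begin{notation}[$\rho_i(n)$]
Given $a\in\kk$ and elements $w_n$ of a module, put $\rho_i(n)=e_iw_{n-i}+aiw_n$.
\end{notation}

The commutation relations give
\begin{multline}\label{syz}
e_j\rho_i(n-j)-e_i\rho_j(n-i)\\
=(i-j)\rho_{i+j}(n)+a\big(i\rho_j(n)-j\rho_i(n)\big)-a(i^2-j^2)w_n.
\end{multline}
If the module is $D$, via $\lambda_a$, and $w_n=x^n$, then $\rho_i(n)=\partial x^{n+1}-ax^n$ is independent of $i$.

\begin{lemma}\label{lem:affine}
Let $N\ge1$ and $n\ge3N+5$. Suppose that vectors $\rho_i$, $\beta_i$ satisfy
\begin{equation}\label{coc}
(i-j)\rho_{i+j}+a(i\rho_j-j\rho_i)=\beta_j-\beta_i\qquad(i,j\ge N,\ i+j\le n).
\end{equation}
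If $a\notin\{0,1,2\}$, then $\rho_i$ is an affine function of $i$ for $N\le i\le n$.
\end{lemma}

\begin{proof}
Define linear maps by $\rho(e_i)=\rho_i$, $\beta(e_i)=\beta_i$, $\epsilon(e_i)=1$ and $\epsilon'(e_i)=i$. If the top degrees of $\xi,\eta\in W_{\ge N}$ have sum at most $n$, then
\[
-\rho([\xi,\eta])+a\big(\epsilon'(\xi)\rho(\eta)-\epsilon'(\eta)\rho(\xi)\big)=\epsilon(\xi)\beta(\eta)-\epsilon(\eta)\beta(\xi).
\]
The common kernel of $\epsilon$ and $\epsilon'$ in $W_{\ge N}$ is $\mf h=p\,\kk[t]\partial$, where $p=t^{N+1}(t-1)^2$. Since $[p\partial,pt^{k+1}\partial]=(k+1)p^2t^k\partial$, the map $\rho$ kills the elements of $p^2\kk[t]\partial$ of top degree at most $n$. So it induces a map $\bar\rho$ on $\bar{\mf h}=\mf h/p^2\kk[t]\partial$, a space spanned by elements of top degree at most $2N+4$.

Taking $\xi=t^{N+1}(t-1)\partial$ gives $\bar\rho\circ(\ad\xi-a)=0$. Now $\bar{\mf h}$ is the sum of a part supported at $t=0$, where $\ad\xi$ is nilpotent, and a two-dimensional part supported at $t=1$, where $\ad\xi$ has eigenvalues $1$ and $2$. Hence $\bar\rho=0$. This says that the second differences of the $\rho_i$ vanish.
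\end{proof}

\begin{proposition}\label{prop:N}
If $N\ge1$ and $a\notin\{0,1,2\}$, then $A_N=\lambda_a(U(W_{\ge N}))$ is a finitely presented noetherian left $U(W_{\ge N})$-module.
\end{proposition}

\begin{proof}
Consider the module with generators $w_n$, $n\ge0$, and relations $\rho_i(n)=\rho_N(n)$ for $N\le i\le n$. By induction on order, it is spanned by the $e_N^jw_n$. The images of these under $w_n\mapsto x^n$ form a basis of the ring $M=\kk[x]\ang{x^{N+1}\partial}$. So we have a presentation of $M$.

Let $M_q$ be defined by the generators and relations with $n\le q$, and let $n\ge3N+5$. As $a\ne0$, the equation $\rho_N(n)=\rho_{N+1}(n)$ defines an element $w_n$ of $M_{n-1}$. By \eqref{syz}, the $\rho_i(n)$ satisfy \eqref{coc} with $\beta_j=e_j\rho_N(n-j)-aj^2w_n$. By Lemma~\ref{lem:affine}, $\rho_i(n)$ is affine in $i$, hence constant. Thus $M_{n-1}\to M_n$ is an isomorphism, and $M$ is finitely presented.

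By \eqref{quad}, $x^n\in A_N$ for $n\ge2N+2$, so $Mx^{2N+2}\subseteq A_N\subseteq M$. Each layer $Mx^k/Mx^{k+1}$ is isomorphic to $U(W_{\ge N})/(W_{\ge N+1})=\kk[e_N]$. This module is finitely presented, and is isomorphic to each of its nonzero submodules. So $A_N/Mx^{2N+2}$ is finitely presented. As $Mx^{2N+2}\cong M$, so is $A_N$.

Finally, $\lambda_a(e_{N+k})=\lambda_a(e_N)x^k-akx^{N+k}$ has nonzero image in the $k$th layer, so $A_N$ has finite codimension in $M$. Filter by the order of differential operators. The associated graded ring of $A_N$ has finite codimension in a polynomial ring in two variables, and so is noetherian by the Artin--Tate lemma. Hence $A_N$ is noetherian.
\end{proof}

\begin{proposition}\label{prop:W}
If $a\notin\{0,1,2\}$, then $\lambda_a:U(W)\to D$ is onto, and $D$ is a finitely presented left $U(W)$-module.
\end{proposition}

\begin{proof}
Surjectivity follows from \eqref{quad}. As above, $D$ is presented by generators $w_n$, $n\in\ZZ$, and relations $\delta_i(n)=0$, where $\delta_i(n)=\rho_i(n)-e_0w_n$. Equation \eqref{syz} becomes
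\begin{multline}\label{syz2}
(i-j)\delta_{i+j}(n)=e_j\delta_i(n-j)-e_i\delta_j(n-i)\\
+(e_0-j-ai)\delta_j(n)-(e_0-i-aj)\delta_i(n).
\end{multline}
Let $M_{p,q}$ be defined by the $w_n$ with $p\le n\le q$ and the relations that involve only these. The presentation has the symmetry $e_i\mapsto-e_{-i}$, $w_n\mapsto w_{-n}$. So it suffices to show that $M_{p,q}\to M_{p,q+1}$ is an isomorphism when $q-p\ge8$.

Put $n=q+1$, and define $w_n\in M_{p,q}$ by $\rho_1(n)=\rho_2(n)$. As in the last proof, Lemma~\ref{lem:affine} shows that $\delta_i(n)=\delta$ is independent of $i$ for $1\le i\le n-p$. Then \eqref{syz2} with $(i,j)=(2,1)$ reads $\delta=(1-a)\delta$, so $\delta=0$.

It remains to show that $\delta_{k-n}(k)=0$ for $p\le k\le q$. If $k\ge p+2$, apply \eqref{syz2} in degree $k$ with $i=k-n$ and $j=1,2$. It gives $(e_0-i-aj)\delta_i(k)=0$ for both $j$, so $\delta_i(k)=0$. If $k=p$ or $p+1$, apply it in degree $k$ with $i=k-n+2$ and $j=-2$. Every term on the right is already known to vanish, and $i\ne j$.
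\end{proof}

Call an ideal $I$ of $U(\g)$ \emph{tame} if it is finitely generated as a left ideal and $U(\g)/I$ is left noetherian.

\begin{corollary}\label{cor:tame}
Let $a\notin\{0,1,2\}$. Then $\m_\g$ and $\ker\lambda_a$ are tame. If $\g\ne W$ and $N\ge1$, then so is any ideal containing $W_{\ge N}$ or $\ker\lambda_a\cap U(W_{\ge N})$.
\end{corollary}

\begin{proof}
For $\g=W$, use Proposition~\ref{prop:W} and the fact that $W$ is finitely generated. Otherwise, it is enough that the modules induced from $\kk$ and from $A_N$ be finitely presented and noetherian. Induction from $W_{\ge j+1}$ to $W_{\ge j}$ preserves finite presentation, by the PBW theorem. It preserves noetherianity by the leading coefficient argument of Hilbert's basis theorem. Indeed, the module induced from $X$ is filtered by powers of $e_j$, and each layer is $X$ twisted by a character.
\end{proof}

\section{Prime ideals as kernels}\label{PRIME}

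Here we realize each nonzero prime ideal as the kernel of some $\Phi$, and deduce Theorem~\ref{main}(a). In this section $U=U(\g)$.

\begin{notation}[$\Delta_d$, $K_d$, $\hat\xi$]
Let $\Delta_d=\prod_{i<j}(z_i-z_j)$, multiplied by $z_1\cdots z_d$ if $\g=W_+$. For an ideal $I$ of $U$, let
\[
K_d(I)=\{F\in\g^{\otimes d}\mid \mu(O_dF)\subseteq I\}.
\]
For $\xi=f\partial\in\g$, let $\hat\xi=\sum_if(z_i)\,\partial/\partial z_i$.
\end{notation}

By Vandermonde's determinant, the $\hat\xi$ span the module of derivations of $O_d[\Delta_d^{-1}]$.

\begin{lemma}\label{lem:K}
If $I$ is a nonzero proper ideal, then $K_d(I)\ne0$ for some $d\ge1$. Whenever $K_d(I)\ne0$, it contains a power of $\Delta_d$.
\end{lemma}

\begin{proof}
The adjoint action of $\xi$ on $\g^{\otimes d}$ differs from $\hat\xi$ by multiplication by a function. So the ideal $K_d(I)$ of $O_d$ is stable under every $\hat\xi$. Since $O_d[\Delta_d^{-1}]$ has no nonzero proper ideal stable under all derivations, the second statement follows.

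Take $y=\sum_{i\le d}\mu(F_i)\in I$, with $d\ge1$ and $F_d\ne0$ symmetric. Use $2d$ variables $z_1,z_1',\dots,z_d,z_d'$. Let $\gamma$ be the product of all these variables and of all differences of two variables with distinct subscripts. For $H\in O_d$, put
\[
u=\mu\Big(H(z_1,\dots,z_d)\,\gamma^{2d+2}\prod_j(z_j-z_j')^2\Big).
\]
Now $\g$ acts on each factor of $\g^{\otimes i}$ by $\lambda_2$. By \eqref{local} with $N=1$, a $\sigma$-term in the action of $u$ vanishes if $\sigma$ sends two variables with distinct subscripts to the same factor. So $u$ kills $\g^{\otimes i}$ for $i<d$. By \eqref{quad}, it acts on $\g^{\otimes d}$ as multiplication by $(-4)^dq\sum_{\pi\in\mf S_d}\pi(H)$, where $q=\gamma^{2d+2}|_{z'=z}$ is symmetric. Hence $\mu(qF_d\sum_\pi\pi(H))\in I$.

Two adjacent variables of $F$ can be exchanged without changing $\mu(F)$ if $F$ vanishes to order two where they agree. Therefore $\mu(qF_dH)\in I$ for all $H$, and $qF_d\in K_d(I)$.
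\end{proof}

\begin{proposition}\label{prop:prime}
Every nonzero prime ideal $P$ of $U$ is $\ker\Phi$ for some configuration $(r,N,A)$. If $K_d(P)\ne0$, we may take $r<d$.
\end{proposition}

\begin{proof}
Given distinct $c_1,\dots,c_r\in\kk^\times$, let $p=\prod_i(t-c_i)$, multiplied by $t$ if $\g=W_+$. Let $\mf p\subseteq\g$ consist of the vector fields that vanish at all $c_i$. Taylor expansion identifies $\mf p/p^{N+1}O\partial$ with $\mf n\times\mf b^r$. A \emph{model} will be a $\g$-module $Y$ with $\Ann Y=P$, together with a finitely generated $\mf p$-submodule $V$ that generates $Y$ and is killed by some $p^{N+1}O\partial$.

\medskip\noindent\emph{Step 1: a model exists.}
Let $r\ge0$ be least with $K_{r+1}(P)\ne0$. Then $K_r(P)=0$; for $r=0$ this says that $1\notin P$. The space $\Hom_\kk(\g^{\otimes r},U/P)$ has commuting actions of $O_r$, on the source, and of $U$, on the target from the left. Let $\psi$ be its element induced by $\mu$. Put
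\[
R=O_r[\Delta_r^{-1}],\qquad X=R\otimes_{O_r}O_rU\psi,\qquad X^{\le e}=RU^{\le e}\psi.
\]
Let $p_z$ be $p$ with each $c_i$ replaced by $z_i$. By Lemma~\ref{lem:K}, $K_{r+1}(P)$ contains a power of $\Delta_{r+1}=\pm p_z\Delta_r$. So for some $N\ge1$, the subalgebra $p_z^{N+1}(R\otimes O)\partial$ of $R\otimes\g$ kills $\psi$. By the PBW theorem, each $X^{\le e}$ is then a finitely generated $R$-module.

The adjoint actions on source and target give an action $*$ of $\g$ on $X$, with
\[
\xi*(Hu\psi)=\hat\xi(H)u\psi+H[\xi,u]\psi .
\]
The $\hat\xi$ span the derivations of $R$, so every $*$-stable subquotient of $X^{\le e}$ admits a connection. It is therefore projective, as its Fitting ideals are stable under all derivations.

Let $\mf c$ be the maximal ideal of $R$ at $(c_1,\dots,c_r)$. Put $Y=X/\mf cX$ and $Q=\Ann Y\supseteq P$. The submodule $X'=RQ\psi$ is $*$-stable and lies in $\mf cX$. For each $e$ and all large $e'$, the module $X'\cap X^{\le e}$ is a direct summand of $X^{\le e'}$ that lies in $\mf cX^{\le e'}$. So it is zero, and $X'=0$.

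Thus for each $u\in Q$ there is $k$ with $uJ\subseteq P$, where $J=\mu(\Delta_r^k\g^{\otimes r})U$. Here $J$ is an ideal, because $\Delta_r^k\g^{\otimes r}$ is $\ad$-stable, and $J\not\subseteq P$, because $K_r(P)=0$. Hence $u\in P$. So $Y$, with the $\mf p$-submodule generated by the image of $\psi$, is a model.

\medskip\noindent\emph{Step 2: improving the model.}
Choose a model with $r$ minimal. Let $V'$ be a submodule of $V$. Since $P$ is prime, one of $UV'$ and $Y/UV'$ has annihilator $P$. As $V$ is noetherian, after passing to a quotient we may assume that $UV'$ is a model for every $V'\ne0$. Replace $V$ by a nonzero submodule with maximal annihilator in $U(\mf n\times\mf b^r)$. Then all nonzero submodules of $V$ have the same annihilator, which is therefore prime. Let $A$ be the corresponding factor ring.

Suppose that the $i$th copy of $\mf b$ kills $V$. Choose $\eta\in\g$ that agrees to high order with $\partial$ at $c_i$, and with $0$ at the other zeros of $p$. For $\xi=f\partial\in\mf p$ and $v\in V$ we have $\xi\eta v=\eta(\xi-f'(c_i))v$. So $\eta V$ is a $\mf p$-submodule on which $e_0^{(i)}=-1$, and the other factors act on it as they do on $V$.

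The image of $V$ in $Y/U\eta V$ is killed by $(p/(t-c_i))^{N+1}O\partial$. By minimality of $r$, this quotient does not have annihilator $P$, so $U\eta V$ is a model. Apply the first paragraph of this step to it. The condition $e_0^{(i)}=-1$ persists from then on. So after at most $r$ repetitions, no copy of $\mf b$ kills $V$.

\medskip\noindent\emph{Step 3: the model is induced.}
By the PBW theorem, $U\otimes_{U(\mf p)}V$ is the $\wt A$-module
\[
\wt Y=\Big(\bigotimes_iD/D(x-c_i)\Big)\otimes V=\kk[\partial_1,\dots,\partial_r]\otimes V,
\]
on which $\g$ acts through $\Phi$. By the Chinese remainder theorem, a $\g$-submodule of $\wt Y$ is stable under every $\Phi_i((t-c_i)^k\partial)$.

Let $m$ be largest with $e_m^{(i)}\ne0$. The kernel of $e_m^{(i)}$ on $V$ is a submodule with a larger annihilator, so it is zero. The operator $\Phi_i((t-c_i)^{m+j+1}\partial)$ sends $\partial_i^j\otimes v$ to a nonzero multiple of $1\otimes e_m^{(i)}v$, and kills $\partial_i^{j'}\otimes v$ for $j'<j$. Eliminating one $\partial_i$ at a time, we see that every nonzero submodule of $\wt Y$ meets $V$. So $\wt Y\cong Y$. Finally, $\wt A$ acts faithfully on $\wt Y$, since $D^{\otimes r}$ is central simple. Hence $P=\ker\Phi$.
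\end{proof}

If $\g\ne W_+$, then $\Phi=\Phi_{[r]}$. For $W_+$ we need the following substitute.

\begin{lemma}\label{lem:graded}
Let $\g=W_+$, and suppose that $P=\ker\Phi$ is graded.
\begin{enumerate}
\item[(a)] We have $P\subseteq\ker\Phi_S$ for all $S\subseteq[r]$, and $\ker\Phi_{[r]}\cap U(W_{\ge N})\subseteq P$.
\item[(b)] If $P$ contains a nonzero homogeneous combination $y$ of PBW monomials in $e_1,\dots,e_j$, then we may take $N=2j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in P$ be homogeneous, necessarily of positive degree, and decompose $\Phi(y)=0$ using the $r$ gradings. Since $U(W_+)$ is connected graded, $\Phi_S(y)$ is the sum of the components whose degrees are zero outside $S$ and add up to $\deg y$. So $\Phi_S(y)=0$. Likewise $\Phi_0(y)$ is the component of degree $(0,\dots,0)$, and vanishes. The second inclusion holds because $\Phi_0(W_{\ge N})=0$.

(b) Fix $i$. The homomorphism $e_l\mapsto e_l^{(i)}$ kills $y$. For $i=0$ we have just seen this, and for $i\ge1$ we apply $\Phi_i(y)=0$ to $\omega\otimes1\in\kk[\partial]\omega\otimes A$. Suppose that the largest $m$ with $e^{(i)}_m\ne0$ exceeds $2j$.

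Let $l$ be the least index occurring in $y$, and write $y=\sum_{k\le K}e_l^ky_k$, where the $y_k$ involve only larger indices and $y_K\ne0$. In $A$, the element $e_{m-l}^{(i)}$ commutes with $e_{l'}^{(i)}$ for $l'>l$, and $[e^{(i)}_{m-l},e^{(i)}_l]=(2l-m)e^{(i)}_m$ is regular. Applying $(\ad e^{(i)}_{m-l})^K$ shows that $y_K$ also maps to zero. Repeating this, we find that a nonzero scalar maps to zero, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
We adapt Cohen's argument for prime ideals. An ideal containing a tame ideal is tame. So is a product of tame ideals: if $J=\sum Ua_i$ and $J'=\sum Ub_j$, then $JJ'=\sum Ua_ib_j$, and $J'/JJ'$ is a finitely generated $U/J$-module. The union of a chain of non-tame ideals is not tame.

Suppose that $I$ is not tame. By Zorn's lemma it lies in a graded ideal $P$ that is maximal among non-tame graded ideals. Then $P$ is graded prime, hence prime. Write $P=\ker\Phi$. By Corollary~\ref{cor:tame}, $r\ge1$. By Lemmas~\ref{lem:dich} and~\ref{lem:graded}(a), either $P\subseteq\ker\phi\subseteq\ker\lambda_0$, or $r=1$ and $\Phi_1=\lambda_a$.

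In the second case $P=\ker\lambda_a$ if $\g\ne W_+$, while $\ker\lambda_a\cap U(W_{\ge N})\subseteq P\subseteq\ker\lambda_a$ if $\g=W_+$. Corollary~\ref{cor:tame} forces $a\in\{0,1,2\}$. In all cases, $I$ lies in $\ker\lambda_0$ or in $\ker\lambda_2$.
\end{proof}

\section{An obstruction to finite generation}\label{OBS}

The goal of this section is to construct, for $I$ as in Theorem~\ref{main}(b), a linear functional that kills $\m_\g I$. This will prove that statement for $W_{\ge-1}$ and $W$. Here and in Section~\ref{PLUS}, we write $U=U(W_{\ge-1})$ and $\m=\m_{W_{\ge-1}}$, whichever $\g$ is being considered.

\begin{proposition}\label{prop:obs}
Let $\mathcal F$ be a family of maps $\Phi_S$ with $\emptyset\ne S\subseteq[r]$, possibly from different configurations, and let $J\subseteq U$ be the intersection of their kernels. Suppose that $J\ne0$, and that $\lambda_a\in\mathcal F$ for $a=1$ or $a=2$. Then $J_n\ne(\m J)_n$ for some $n\ge1$.
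\end{proposition}

\begin{proof}
\emph{Case 1: $J\subseteq\ker\phi$.} Each $\Phi_S(e_{-1})=\sum_{i\in S}\partial_i$ is regular, so $e_{-1}y\in J$ implies $y\in J$. Hence $J\not\subseteq e_{-1}U$, and there is a least $n$ with $J_n\not\subseteq e_{-1}U$. By the PBW theorem and Lemma~\ref{lem:zero}, $n\ge1$. Minimality gives $J_{n-j}=e_{-1}^jJ_n$ for all $j\ge0$, and so
\[
(\m J)_n=e_{-1}J_{n+1}+\sum_{j\ge0}e_je_{-1}^jJ_n .
\]
Let $\pi:U\to U/e_{-1}U\cong U(W_{\ge0})$ be the projection, a map of left $\kk[e_0]$-modules. Since $e_je_{-1}^j\equiv(-1)^j(j+1)!\,e_0$ modulo $e_{-1}U$, we get $\pi((\m J)_n)=e_0\pi(J_n)$. But $\pi(J_n)$ is a nonzero submodule of a free $\kk[e_0]$-module, so $e_0\pi(J_n)\ne\pi(J_n)$.

\emph{Case 2: $J\not\subseteq\ker\phi$.} By Lemma~\ref{lem:dich}, $J=\bigcap_{b\in\Lambda}\ker\lambda_b$ for some $\Lambda\subseteq\kk$, and $\Lambda$ is finite because $\phi(J)\ne0$. Make $\kk v\oplus\kk v_0$ a $W_{\ge0}$-module by setting $e_0v=-av$ and $e_av=v_0$, all other products of basis elements being zero. Induce to $W_{\ge-1}$, and let $E$ be the quotient by the submodule $e_{-1}\kk[e_{-1}]v_0$.

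Then $\m v_0=0$ in $E$, and $E/\kk v_0$ is $\kk[\partial]\omega$ with the action $\lambda_a$. So $\m JE=0$. It suffices to find $y\in J_a$ with $yv\ne0$. If $a=2$, take
\[
y=\mu((z_1-z_2)^4)=e_3e_{-1}-4e_2e_0+6e_1^2-4e_0e_2+e_{-1}e_3 .
\]
Then $y\in J$ by \eqref{quad}, and $yv=4v_0$. If $a=1$, put
\begin{align*}
C&=\mu((z_1-z_2)^2)=e_1e_{-1}-2e_0^2+e_{-1}e_1,\\
C'&=\mu((z_1-z_2)^2z_1)=e_2e_{-1}-2e_1e_0+e_0e_1 .
\end{align*}
Then $Cv=0$ and $C'v=-v_0$. By \eqref{quad}, we may take $y=C'\prod_{b\in\Lambda\setminus\{0,1\}}(C-2b(1-b))$.
\end{proof}

The substitution $t\mapsto1+t$ expands each $y\in U(W)$ as a series $\sum_jy^{[j]}$, with $y^{[j]}\in U_j$ and $j$ bounded below. This expansion is multiplicative. It is also injective, as one sees on symbols. For $S\subseteq[r]$, the map $\Phi_S$ is graded and commutes with translations. So $\Phi_S(y)=0$ implies that $\Phi_S(y^{[j]})=0$ for all $j$.

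\begin{notation}[$\mathcal F$, $J$, $n_0$, $\ell$, $\wt\ell$]\label{not:ell}
Let $I\ne0$ be a graded semiprime ideal of $U(\g)$, with $I\subseteq\ker\lambda_a$ for $a=1$ or $a=2$. It is the intersection of the graded primes containing it. Choose a configuration for each of these by Proposition~\ref{prop:prime}, and add one with $r=1$ and $\Phi_1=\lambda_a$.

If $\g\ne W_+$, let $\mathcal F$ consist of the resulting maps $\Phi_{[r]}$ with $r\ge1$. If $\g=W_+$, let it consist of all the $\Phi_S$ with $\emptyset\ne S\subseteq[r]$. Let $J\subseteq U$ be the intersection of the kernels.

Every member of $\mathcal F$ kills $I$, by Lemma~\ref{lem:graded}(a) if $\g=W_+$. So $y^{[j]}\in J$ for all $y\in I$, and in particular $J\ne0$. By Proposition~\ref{prop:obs}, there are $n_0\ge1$ and a functional $\ell$ on $U_{n_0}$ that kills $(\m J)_{n_0}$ but not $J_{n_0}$. Define $\wt\ell(y)=\ell(y^{[n_0]})$ for $y\in U(W)$.
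\end{notation}

Since the expansion is multiplicative,
\begin{equation}\label{kills}
\wt\ell(\m_\g I)=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b) for $\g=W_{\ge-1}$ and $W$]
Here $J\cap\m\subseteq I$. Suppose that $I$ is finitely generated as a left ideal. Then $I/\m_\g I$ is finite-dimensional. As $\g$ is simple and infinite-dimensional, it follows that $[\g,I]\subseteq\m_\g I$.

Take $y\in J_{n_0}$ with $\ell(y)\ne0$, and let $y'=\exp(-\ad e_{-1})y\in J\cap\m$ be its translate. Then $n_0y'=[(t-1)\partial,y']\in\m_\g I$. But $\wt\ell(y')=\ell(y)\ne0$, contradicting \eqref{kills}.
\end{proof}

\section{The positive Witt algebra}\label{PLUS}

We now take $\g=W_+$ and keep Notation~\ref{not:ell}. By Lemma~\ref{lem:K}, Proposition~\ref{prop:prime} and Lemma~\ref{lem:graded}, the configurations may be chosen with $r$ bounded and with a common $N$. Then $J\cap\m\cap U(W_{\ge N})\subseteq I$. The element $y'$ used above need not lie in $U(W_+)$, and the purpose of this section is to replace it.

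\begin{proposition}\label{prop:dense}
For every $n$, there is $y\in J\cap\m\cap U(W_{\ge n})$ with $\wt\ell(y)\ne0$.
\end{proposition}

We will start from an element of $U(W_{\ge n})$ and correct it successively at the points of $\kk^r$ with $2,3,\dots$ distinct coordinates. Three lemmas prepare for this.

\begin{notation}[$\dd$, $Z$]
Let $\dd=\ad e_{-1}$ and $Z=\m\cap\ker\dd$.
\end{notation}

Under $\mu$, we have $\m^{\le d}\cong\bigoplus_{1\le i\le d}\kk[z_1,\dots,z_i]^{\mf S_i}$, with $\dd$ acting as $\sum_j\partial/\partial z_j$. So $\dd$ is locally nilpotent and surjective on $\m^{\le d}$. We will often use the following form of Taylor's formula. For a vector space $B$, any linear map $\kk[t]\to\kk[t]\otimes B$ commuting with $d/dt$ has the form $g\mapsto\sum_jg^{(j)}\otimes b_j$, and similarly in several variables.

\begin{lemma}\label{lem:family}
There is a graded linear map $\kk[t]\otimes Z\to\m$, written $g\otimes v\mapsto v\ang g$, with the following properties.
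\begin{enumerate}
\item[(a)] We have $v\ang1=v$ and $\dd(v\ang g)=v\ang{g'}$, and $\kk[t]\otimes Z^{\le d}\to\m^{\le d}$ is bijective for each $d$.
\item[(b)] For each configuration and each $\emptyset\ne S\subseteq[r]$, if $b\in Q_S\cap(Z\otimes C_S)$, then $b\ang g\in Q_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in Z_h$ with $h\ne0$, put $v\ang g=h^{-1}[G\partial,v]$, where $G'=g$. If $v\in Z_0\cap\ker\phi$, then $v=e_{-1}v'$ by Lemma~\ref{lem:zero}, and $\dd v'=0$; put $v\ang g=(g\partial)v'$. Choose a basis of $Z_0$ that contains bases of every $Z_0^{\le d}$ and every $Z_0^{\le d}\cap\ker\phi$. For the basis vectors $v\notin\ker\phi$, define the $v\ang{t^j/j!}$ by choosing successive homogeneous preimages under $\dd$ of no larger order.

The two identities in (a) are immediate. Injectivity follows because the map is injective on the kernel of $d/dt$. Surjectivity follows by induction on the power of $\dd$ that kills a given element.

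For (b), note that $Q_S$ is an ideal, so we may assume that $b\in Z_h\otimes C_S$. The case $h\ne0$ is clear, so let $h=0$, and apply Lemma~\ref{lem:dich}. In case (ii), $b=e_{-1}b'$, and $b'\in Q_S$ because $\Phi_S(e_{-1})$ is regular. So $b\ang g=(g\partial)b'\in Q_S$.

In case (i), let $v\in Z_0$. By Taylor's formula, $\phi(v\ang g)=\sum_jg^{(j)}(x)b_j$, where $b_j\in\kk[\partial,a]$ has degree $j$. This ring has no elements of positive degree. So $\phi(v\ang g)=g(x)\phi(v)$, and again $b\ang g\in Q_S$.
\end{proof}

\begin{notation}[$\Theta$, $J^{(s)}$]
For each of our configurations, and each sequence of disjoint nonempty sets $S_1,\dots,S_s\subseteq[r]$, define $\Theta:\m^{\otimes s}\to\wt A$ by
\[
\Theta(y_1\otimes\dots\otimes y_s)=\Phi_{S_1}(y_1)\cdots\Phi_{S_s}(y_s).
\]
Let $J^{(s)}$ be the intersection of the kernels of all these maps. It is graded and $\mf S_s$-stable, and $J^{(1)}=J\cap\m$.
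\end{notation}

Use Lemma~\ref{lem:family} to identify $\m^{\otimes s}$ with $\kk[t_1,\dots,t_s]\otimes Z^{\otimes s}$. Then
\begin{equation}\label{cofree}
J^{(s)}=\kk[t_1,\dots,t_s]\otimes(J^{(s)}\cap Z^{\otimes s}).
\end{equation}
Indeed, the inclusion $\supseteq$ is Lemma~\ref{lem:family}(b), applied to one factor at a time. The reverse inclusion follows by induction on the degree in the $t_i$, since $J^{(s)}$ is stable under each $\partial/\partial t_i$.

Consider polynomials in $s$ nonempty blocks of at most $d$ variables each. Let $\gamma$ be the product of all the variables and of all differences of variables from distinct blocks. Let $\mf e$ be the ideal generated by the differences of variables from the same block. Call $b\in(\m^{\le d})^{\otimes s}$ \emph{$n$-separated} if it is a finite sum
\begin{equation}\label{sep}
b=\sum\mu^{\otimes s}(F+F'),\qquad F\in(\gamma^n),\quad F'\in\mf e^n,
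\end{equation}
where the block sizes may vary from term to term. Put $\Delta=t_1\cdots t_s\prod_{i<j}(t_i-t_j)$.

\begin{lemma}\label{lem:sep}
Given $s,d,n$, there is $k$ with the following property. If $v\in(Z^{\le d})^{\otimes s}$ is homogeneous, and either $\deg v\ge k$ or $\Delta^k$ divides $G$, then $G\otimes v$ is $n$-separated.
\end{lemma}

\begin{proof}
By Taylor's formula, $G\otimes v$ is a sum of terms $\mu^{\otimes s}((\partial^\alpha G)F_\alpha)$. Here $G$ is evaluated at the first variables of the blocks, and $F_\alpha$ is a homogeneous polynomial of degree at least $\deg v+|\alpha|$ in the differences within blocks. So $F_\alpha\in\mf e^n$ if $\deg v\ge n$. As $\deg v\ge-sd$, we also have $F_\alpha\in\mf e^n$ whenever $|\alpha|\ge n+sd$. For the remaining $\alpha$, use the fact that a power of $\Delta$ lies in $(\gamma^n)+\mf e^n$, by the Nullstellensatz.
\end{proof}

\begin{lemma}\label{lem:glue}
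Let $b$ be as in \eqref{sep}, with $n>n_0+sd$, and put
\[
y_b=\sum\mu(F)\in\m^{\le sd}\cap U(W_{\ge n-1}).
\]
Let $\Phi_S\in\mathcal F$ and $c\in\kk^r$, and let $S_1,\dots,S_j$ be the partition of $S$ according to the values of the $c_i$.
\begin{enumerate}
\item[(a)] If $j<s$, then $\Phi_S(y_b)$ vanishes at $c$ to order $n-Nsd$.
\item[(b)] If $j=s$, then $\Phi_S(y_b)-\sum_{\pi\in\mf S_s}\Theta(\pi b)$ vanishes at $c$ to order $n-Nsd$.
\item[(c)] If $s=1$, then $\wt\ell(y_b)=\wt\ell(b)$. If $s\ge2$, then $\wt\ell(y_b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{local}, a $\sigma$-term of $\Phi_S\mu(F)$ vanishes at $c$ to the stated order if $\sigma$ sends variables from two distinct blocks into the same $S_i$. If $j<s$, this covers every $\sigma$. If $j=s$, the other terms add up to $\sum_\pi\Theta(\pi\mu^{\otimes s}(F))$, and each $\Theta(\pi\mu^{\otimes s}(F'))$ vanishes at $c$ to the stated order by \eqref{local}.

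For (c), let $H$ be a polynomial in at most $sd$ variables that vanishes to order $n$ at $(1,\dots,1)$. Then $\mu(H)^{[n_0]}=0$. This applies to each $F'$, and to each $F$ if $s\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Call $y\in\m\cap U(W_{\ge n})$ \emph{$(s,n)$-good} if $\wt\ell(y)\ne0$ and, for each $\Phi_S\in\mathcal F$, the element $\Phi_S(y)$ vanishes to order $n$ at every $c\in\kk^r$ whose coordinates indexed by $S$ take at most $s$ values. If $n\ge1$ and $s$ is at least every $r$ that occurs, then an $(s,n)$-good element lies in $J$. So it suffices to prove the following, which we do by induction on $s$.

\medskip\noindent\textbf{Claim.} For each $s\ge1$ there is $d$ such that $\m^{\le d}$ contains an $(s,n)$-good element for every $n$.
\medskip

Let $s=1$. The space $J^{(1)}$ is stable under translation, so $\wt\ell(J^{(1)})\ne0$. By \eqref{cofree}, there are a homogeneous $v\in J\cap Z$ and $g\in\kk[t]$ with $\wt\ell(v\ang g)\ne0$. The translate of $v\ang g$ is $v\ang{g(1+t)}$, so this number depends only on one derivative of $g$ at $1$. We may therefore take $g$ divisible by any power of $t$. By Lemma~\ref{lem:sep}, $b=v\ang g\in J$ is then $n'$-separated, with $n'$ as large as we like. By Lemma~\ref{lem:glue}, $y_b$ is $(1,n)$-good once $n'$ is large. Its order is at most that of $v$.

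Now let $s\ge2$, and let $d$ be the bound for $s-1$. Given $n$, put $n'=n+n_0+Nsd+1$, and let $k$ be given by Lemma~\ref{lem:sep} for $s,d,n'$. Let $y\in\m^{\le d}$ be $(s-1,L)$-good, where $L\ge n$ will be chosen large. Let $b\in(\m^{\le d})^{\otimes s}$ be the component of the iterated coproduct of $y$ in $\m^{\otimes s}$. Then $b$ is symmetric, and for each $\Theta$,
\begin{equation}\label{incl}
\Theta(b)=\sum_{\emptyset\ne T\subseteq[s]}(-1)^{s-|T|}\,\Phi_{\bigcup_{j\in T}S_j}(y).
\end{equation}

Fix $\Theta$, and identify $t_j$ with $x_{\min S_j}$. Let $B$ be the graded algebra generated by the differences $x_i-t_j$, the $\partial_i$ and the $e_l^{(i)}$, for $i\in S_j$ and $j\in[s]$. Then $\Theta$ takes values in $\kk[t_1,\dots,t_s]\otimes B$ and commutes with each $\partial/\partial t_j$. So for homogeneous $v\in Z^{\otimes s}$,
\begin{equation}\label{tri}
\Theta(G\otimes v)=G\,\Theta(v)+\sum_{\alpha\ne0}(\partial^\alpha G)\,\Theta_\alpha(v),\qquad\Theta_\alpha(v)\in B_{\deg v+|\alpha|},
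\end{equation}
with $\Theta(v)\in B_{\deg v}$.

The element $\Theta(b)$ vanishes to order $L-Nsd$ at every point where $\Delta$ and all the differences $x_i-t_j$ vanish. Where $t_j=t_{j'}$, this follows from \eqref{incl}. Where $t_j=0$, it follows from \eqref{local}, because the $j$th tensor factor of $b$ lies in $\m\cap U(W_{\ge L})$. Also, $\Theta(b)$ has degree at most $d$ in the $\partial_i$, so its component in $\kk[t_1,\dots,t_s]\otimes B_w$ has degree at most $w+d$ in the differences. For $w<k$, this component is therefore divisible by $\Delta^{L'}$, where $L'=L-Nsd-k-d$.

Choose a homogeneous basis $\{v\}$ of a graded complement to $J^{(s)}\cap(Z^{\le d})^{\otimes s}$ in $(Z^{\le d})^{\otimes s}$. By \eqref{cofree}, we can write
\[
b=b_0+b',\qquad b_0\in J^{(s)},\quad b'=\sum_vG_v\otimes v .
\]
The families $(\Theta(v))_\Theta$ are linearly independent. So \eqref{tri} and induction on $\deg v\ge-sd$ show that $\Delta^{L'-\deg v-sd}$ divides $G_v$ whenever $\deg v<k$. For $L$ large, $b'$ is thus $n'$-separated, by Lemma~\ref{lem:sep}.

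We claim that $y-y_{b'}/s!$, which has order at most $sd$, is $(s,n)$-good. It lies in $\m\cap U(W_{\ge n})$. The condition on $\wt\ell$, and the condition at points with fewer than $s$ values, follow from Lemma~\ref{lem:glue}(a,c). At a point with exactly $s$ values, $\Phi_S(y)-\Theta(b)$ vanishes to order $L$, by \eqref{incl}. Moreover $\sum_\pi\Theta(\pi b')=s!\,\Theta(b)$, since $b$ is symmetric and $b_0\in J^{(s)}$. So Lemma~\ref{lem:glue}(b) completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b) for $\g=W_+$]
If $I$ is finitely generated as a left ideal, then $I/\m_\g I$ is finite-dimensional and graded. So $I_{\ge n}\subseteq\m_\g I$ for some $n\ge N$. The element given by Proposition~\ref{prop:dense} lies in $I_{\ge n}$, contradicting \eqref{kills}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:lambda} and~\ref{cor:primes}]
Each $\ker\lambda_a$ is prime, as $D$ is a domain, and is nonzero by \eqref{quad}. So Corollary~\ref{cor:lambda} follows from Corollary~\ref{cor:tame} and Theorem~\ref{main}(b). If $\g\ne W_+$, then by Proposition~\ref{prop:prime} and Lemma~\ref{lem:dich}, a nonzero prime is $\m_\g$, is some $\ker\lambda_a$, or lies in $\ker\phi\subseteq\ker\lambda_0$. Corollary~\ref{cor:primes} follows.
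\end{proof}

\begin{remark}
Let $\mathrm{Vir}$ be the Virasoro algebra, with central element $c$. Pham and Tan \cite{PTa26} prove that $U(\mathrm{Vir})/(c-\kappa)$ is simple for $\kappa\ne0$, and that $U(\mathrm{Vir})\otimes_{\kk[c]}\kk(c)$ is simple. So a nonzero prime of $U(\mathrm{Vir})$ is some $(c-\kappa)$ or contains $c$. By Corollary~\ref{cor:primes}, the primes that are finitely generated as left ideals are $0$, the $(c-\kappa)$, the augmentation ideal, and the preimages of the $\ker\lambda_a$ with $a\notin\{0,1,2\}$.
\end{remark}

\section{An ideal that is not semiprime}\label{EX}

We finish by returning to the presentation of Section~\ref{LAM}, now with $N=1$ and $a=2$. In this section $\m=\m_{W_+}$.

\begin{proof}[Proof of Proposition~\ref{example}]
In the proof of Lemma~\ref{lem:affine}, the operator $\ad\xi-2$ has a one-dimensional cokernel on $\bar{\mf h}$, supported at $t=1$. So there is a functional $\chi$ on $W_+$, nonzero on $\mf h$ and depending only on a finite jet at $1$, with the following property: for $n\ge8$, any solution of \eqref{coc} has $\rho_i$ equal to an affine function of $i$ plus $\chi(e_i)\delta$, for some vector $\delta$. Subtracting a combination of $\epsilon$ and $\epsilon'$, we may assume that $\chi(e_1)=\chi(e_2)=0$.

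Fix a large $q$. Let $M'$ have generators $w_n$, $n\ge0$, subject to $\rho_1(n)=\rho_2(n)$ for all $n\ge2$, and to $\rho_i(n)=\rho_1(n)$ for $1\le i\le n\le q$. The first relations eliminate the $w_n$ with $n>q$, so $M'$ is finitely presented. We show by induction on $n$ that there are $\delta_n\in M'$, zero for $n\le q$, with
\[
\rho_i(n)=\rho_1(n)+\chi(e_i)\delta_n\quad(1\le i\le n),\qquad e_j\delta_{n-j}=0\quad(j\ge1).
\]

Let $n>q$, and put $\nu(e_j)=e_j\delta_{n-j}$. For $j\ge3$, the element $e_j$ is a multiple of $[e_1,e_{j-1}]$, so $\nu(e_j)=0$ by induction. Thus $\nu$ depends only on a finite jet at $0$. By \eqref{syz}, the $\rho_i(n)$ satisfy \eqref{coc} with the extra term $\chi(e_i)\nu(e_j)-\chi(e_j)\nu(e_i)$ on the right.

Evaluate this identity on a tensor $F=p(z_1)p(z_2)(z_1-z_2)^2G\in\mf h\otimes\mf h$ of top degree at most $n$. The bracket kills $F$, so $(\chi\otimes\nu-\nu\otimes\chi)(F)=0$. This expression depends only on finite jets of $F$ at $(1,0)$ and $(0,1)$, where $z_1-z_2$ is invertible. For $q$ large, these jets can be prescribed independently within $\mf h\otimes\mf h$. So $\chi\otimes\nu$ vanishes on $\mf h\otimes\mf h$, and therefore $\nu=0$. Hence \eqref{coc} holds as it stands, which produces $\delta_n$ and completes the induction.

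It follows that $\m$ kills the kernel of $M'\to M$. The second half of the proof of Proposition~\ref{prop:N} uses only $a\ne0,1$. It shows that $\lambda_2(U(W_+))$ contains $Mx^4\cong M$ with finitely presented quotient. By the horseshoe lemma and Schanuel's lemma, $K=\ker\lambda_2$ therefore contains a finitely generated left ideal $L$ with $\m K\subseteq L$. Now $\m L\subseteq\m K\subseteq L$, where $\m L$ is finitely generated and $L/\m L$ is finite-dimensional. So $\m K$ is finitely generated.
\end{proof}

\end{document}
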